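\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\begin{document}

\centerline{\bf Well-posedness and ill-posedness of the extended}
\centerline{\bf Green-Naghdi equations of arbitrary order}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\leftline{\bf Abstract}
\medskip
The extended Green-Naghdi equations of order $\delta^{2n}$ in the shallowness parameter are known to be Hamiltonian for every $n$. We determine for which $n$ their initial value problem is solvable in Sobolev spaces. A closed formula for the Hamiltonian shows that its expansion alternates in sign, and that every truncation of odd order is positive for waves of any amplitude. In one horizontal dimension, every model with odd $n$ is well-posed, uniformly in $\delta$, for times of order $1/\epsilon$, where $\epsilon$ is the amplitude. It approximates the water wave problem with an error $O(\epsilon\delta^{2n+2}(1+t))$. No surface tension or regularization is needed. All the other models with $n\ge2$ have arbitrarily small initial data for which no solution exists. This includes the two-dimensional models with odd $n\ge3$, although their energy is positive and their linear dispersion relation is stable.

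\bigskip\bigskip
\leftline{\bf 1. Introduction}
\medskip
The Green-Naghdi (GN) equations of Serre [1], Su and Gardner [2] and Green and Naghdi [3] describe long gravity waves without a restriction on the amplitude. They retain the dispersive terms of order $\delta^2$, where $\delta$ is the ratio of the depth to the wavelength. Their initial value problem is well-posed in one and two horizontal dimensions, and their solutions approximate water waves with an error of order $\delta^4$. See Li [4], Alvarez-Samaniego and Lannes [5], Duch\^ene and Israwi [6] and the monograph of Lannes [7].

Matsuno [8] continued the expansion to an arbitrary order $\delta^{2n}$. He proved that the resulting system has the Lie-Poisson structure of the GN equations, and he computed the Hamiltonian up to order $\delta^6$. In [9] he treated two horizontal dimensions and showed that the linear dispersion relation of the $\delta^{2n}$ model is regular for odd $n$ and singular for even $n$. He suggested that the odd models may therefore be the more tractable ones, and left this question open. High-order expansions of this kind are also discussed by Choi [10] and Duch\^ene [11].

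The closest rigorous results concern $n=2$ in one dimension. Khorbatly, Zaiter and Israwi [12] and Khorbatly and Israwi [13] replaced the $\delta^4$ model by an asymptotically equivalent system, which they justified in the presence of surface tension. Khorbatly {\it et al} [14] removed the surface tension for a modified weakly nonlinear system, on a time scale $\epsilon^{-1/2}$. Arbitrarily high accuracy has been proved by Iguchi [15] for a different hierarchy, the Isobe-Kakinuma model, in which the number of unknowns grows with the order. To our knowledge, the nonlinear initial value problem for the Hamiltonian $\delta^{2n}$ model itself has not been settled for any $n\ge2$.

Here we settle it for all $n$, over a flat bottom and in horizontal dimension $d=1,2$. Together with the known case $n=1$, our results give the following classification in Sobolev spaces on $\mathbb R^d$:
\begin{quote}
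{\it The $\delta^{2n}$ model is locally well-posed if and only if either $n=1$, or $n$ is odd and $d=1$.}
\end{quote}
We also justify all the one-dimensional odd models as approximations of water waves. Thus the suggestion of [9] is correct in one dimension, but fails in two because of an instability that the linear dispersion relation does not detect.

We use the dimensionless variables of [8, 9], except that $z$ is measured from the bottom and the amplitude parameter $\epsilon$ is absorbed in the unknowns. It will reappear as the size of the data. The depth $h$ and the potential $\phi$ satisfy
$$\delta^2\Delta\phi+\phi_{zz}=0\quad(0<z<h),\qquad \phi_z=0\quad (z=0),\eqno(1.1)$$
$$h_t+\nabla\phi\cdot\nabla h=\delta^{-2}\phi_z\quad (z=h),\eqno(1.2)$$
$$\phi_t+\tfrac12\left(|\nabla\phi|^2+\delta^{-2}\phi_z^2\right)+h-1=0\quad (z=h),\eqno(1.3)$$
where $\nabla$ and $\Delta$ act on $x\in\mathbb R^d$. The norm of $H^s(\mathbb R^d)$ is written $|\cdot|_s$, and all Sobolev indices are integers.

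Section 2 gives the models in closed form and determines the sign of their Hamiltonians. Section 3 proves well-posedness and the error estimate in one dimension. Section 4 contains the two nonexistence theorems, and Section 5 some closing comments.

\bigskip
\leftline{\bf 2. Closed form of the extended Green-Naghdi equations}
\medskip
\leftline{\it 2.1. The exact system}
\medskip
We describe the flow by its mean velocity and a vector stream function, in the spirit of Kim {\it et al} [16]. Put
$$u={1\over h}\int_0^h\nabla\phi\,dz,\quad \sigma=\nabla\cdot u,\quad \Psi=\int_0^z(\nabla\phi-u)\,dz',\quad w=-\delta^{-2}\phi_z.$$
Then (1.1) gives
$$w=z\sigma+\nabla\cdot\Psi,\qquad -\Psi_{zz}=\delta^2\nabla w,\qquad \Psi|_{z=0}=\Psi|_{z=h}=0.\eqno(2.1)$$
Let $A$ be the inverse of $-\partial_z^2$ on $(0,h(x))$ with Dirichlet conditions, and let $L=-\nabla\cdot A\nabla$. Equation (2.1) becomes
$$\Psi=\delta^2A\nabla w,\qquad (1+\delta^2L)w=z\sigma.\eqno(2.2)$$
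Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product over the fluid domain. Since $A\nabla g$ vanishes at the surface, we have $\langle f,Lg\rangle=\langle\nabla f,A\nabla g\rangle$ for all $H^\infty$ functions $f,g$, without boundary conditions. Hence $L$ and all its powers are symmetric and nonnegative on such functions. By (2.2), the kinetic energy is
$$K=K_0+\tfrac12\langle\Psi_z,\Psi_z\rangle+\tfrac12\delta^2\langle w,w\rangle
=K_0+\tfrac12\delta^2\langle z\sigma,w\rangle,\quad K_0=\tfrac12\int h|u|^2dx.\eqno(2.3)$$

To write the equations of motion, we define
$$p=\delta^2\int_0^hzw\,dz,\qquad q=\tfrac12\left[\delta^2h^2\sigma^2-|\Psi_z|^2-\delta^2(\nabla\cdot\Psi)^2\right]_{z=h}.\eqno(2.4)$$
Differentiating $p$ and using (2.1), we find
$$\nabla p=h\left[\delta^2w\nabla h-\Psi_z\right]_{z=h}.\eqno(2.5)$$
Let $\psi=\phi|_{z=h}$ and $v=\nabla\psi=[u+\Psi_z-\delta^2w\nabla h]_{z=h}$. Then (1.2) and (2.5) give
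$$h_t+\nabla\cdot(hu)=0,\qquad v=u-h^{-1}\nabla p.\eqno(2.6)$$
Moreover, $\psi_t+u\cdot\nabla\psi=[\phi_t+u\cdot\nabla\phi-h\sigma\phi_z]_{z=h}$, which equals $1-h+\frac12|u|^2+q$ by (1.3). The gradient of this relation is
$$v_t+(u\cdot\nabla)v+\sum_iv_i\nabla u_i+\nabla\left(h-\tfrac12|u|^2-q\right)=0.\eqno(2.7)$$

\medskip
\leftline{\it 2.2. The $\delta^{2n}$ model}
\medskip
For any $h>0$ and $u$, problem (2.1) has a unique formal solution $w=\sum_{j\ge0}\delta^{2j}w_j$, $\Psi=\sum_{j\ge1}\delta^{2j}\Psi_j$. It is given by
$$w_0=z\sigma,\qquad \Psi_j=A\nabla w_{j-1},\qquad w_j=\nabla\cdot\Psi_j=(-L)^jw_0.\eqno(2.8)$$
For example,
$$\Psi_1=\tfrac16z(h^2-z^2)\nabla\sigma,\qquad w_1=\tfrac16z(h^2-z^2)\Delta\sigma+\tfrac13zh\nabla h\cdot\nabla\sigma.\eqno(2.9)$$
The coefficients of $\delta^{2j}$ in (2.4) are $p_j=\int_0^hzw_{j-1}dz$, $q_1=\frac12h^2\sigma^2$ and
$$q_j=-{1\over2}\Big[\sum_{i=1}^{j-1}\partial_z\Psi_i\cdot\partial_z\Psi_{j-i}+\sum_{i=1}^{j-2}w_iw_{j-1-i}\Big]_{z=h},\qquad j\ge2.\eqno(2.10)$$
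The {\it $\delta^{2n}$ model} is the system (2.6), (2.7) for $h$ and $u$, with $p$ and $q$ replaced by
$$p^{(n)}=\sum_{j=1}^n\delta^{2j}p_j,\qquad q^{(n)}=\sum_{j=1}^n\delta^{2j}q_j.$$
An {\it $H^s$ solution} on an interval $I$, where $s\ge2n+3$, is a solution with $h>0$ and $(h-1,u)\in C(I;H^s)$. For $d=2$ we call a state {\it irrotational} if ${\rm curl}\,v=0$. This property persists in time, because (2.7) implies $({\rm curl}\,v)_t+\nabla\cdot(u\,{\rm curl}\,v)=0$.

The velocity expansions of [8, 9] satisfy (2.1) order by order, so they coincide with (2.8). Our system is therefore the model of [8] for $d=1$. For $d=2$ it is the model of [9] on irrotational states, for which that model was derived. In particular,
$$p_1=\tfrac13h^3\sigma,\qquad p_2=\tfrac1{45}\nabla\cdot(h^5\nabla\sigma),\qquad q_2=-\tfrac1{18}h^4|\nabla\sigma|^2,$$
in agreement with (3.24) and (3.25) of [8].

The terms with the most derivatives are governed by the numbers
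$$c_j=2\sum_{l=1}^\infty(l\pi)^{-2j},\qquad c_1=\tfrac13,\quad c_2=\tfrac1{45},\quad c_3=\tfrac2{945}.\eqno(2.11)$$
Below, a dot denotes a variation. The sign $\approx$ means that we keep the highest derivatives of $\dot h$ and the highest derivatives of $\dot\sigma$, and replace $\nabla$ by $i\xi$ in them.

\medskip
\noindent{\bf Lemma 1.} {\it The functions $p_j$ and $q_j$ are differential polynomials in $h$ and $\sigma$, respectively linear and quadratic in $\sigma$, with $2j-2$ derivatives in each monomial. The part of $p_j$ without derivatives of $h$ is $c_jh^{2j+1}\Delta^{j-1}\sigma$. With $b=\frac i3h\,\xi\cdot\nabla\sigma$, we have}
$$\dot p_j\approx(-|\xi|^2)^{j-2}h^{2j-1}\left(c_{j-1}b\,\dot h-c_jh^2|\xi|^2\dot\sigma\right),\qquad j\ge2,\eqno(2.12)$$
$$\dot q_j\approx-b\,\dot p_{j-1},\qquad j\ge3.\eqno(2.13)$$

\noindent{\bf Proof.} The first assertion follows from (2.8) and the formula $Az^l=z(h^{l+1}-z^{l+1})/((l+1)(l+2))$. Expanding $z$ in the functions $\sin(l\pi z/h)$, we obtain
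$$\int_0^hz\,A^{j-1}z\,dz=c_jh^{2j+1},$$
which proves the second. Next, for $j\ge1$,
$$\dot w_j\approx(-|\xi|^2)^j(A^jz)\,\dot\sigma+(-|\xi|^2)^{j-1}(A^{j-1}z)\,b\,\dot h.$$
For $j=1$ this is read from (2.9). It passes from $j$ to $j+1$ because the variation of $A$ in $\nabla\cdot A\nabla w_j$ contains at most one derivative of $\dot h$. Multiplication by $z$ and integration give (2.12).

For $j\ge3$, the highest derivatives in $\dot q_j$ arise from varying $\Psi_{j-1}$ in the terms $i=1$ and $i=j-1$ of the first sum in (2.10). At $z=h$ we have $\partial_z\Psi_1=-\frac13h^2\nabla\sigma$. By (2.5), the leading part of the variation of $\partial_z\Psi_{j-1}$ is $-h^{-1}\nabla\dot p_{j-1}$. This proves (2.13). $\square$

\bigskip
\leftline{\it 2.3. Sign of the Hamiltonian}
\medskip
In view of (2.3), we put
$$K_j=\tfrac12\langle z\sigma,(-L)^{j-1}z\sigma\rangle\quad(j\ge1),\qquad K^{(n)}=\sum_{j=0}^n\delta^{2j}K_j.\eqno(2.14)$$

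\noindent{\bf Theorem 1.} {\it Let $h>0$, $(h-1,u)\in H^\infty$ and $\delta>0$.

(i) For $j\ge1$, $\delta K_j/\delta u=-\nabla p_j$, $\delta K_j/\delta h=q_j$ and $(-1)^{j-1}K_j\ge0$.

(ii) If $n$ is odd, then $K^{(n)}\ge K_0$.

(iii) If $u$ is the mean velocity of a solution of (1.1) with velocity field in $H^\infty$, then $K^{(n)}\le K$ for even $n$ and $K^{(n)}\ge K$ for odd $n$.}

\medskip
\noindent{\bf Proof.} (i) The sign follows from $L^{j-1}\ge0$. The two expressions in (2.3) agree also as formal series, and we vary the first one. The variation of $K-K_0$ is
$${1\over2}\int\dot h\left[|\Psi_z|^2+\delta^2w^2\right]_{z=h}dx+\langle\Psi_z,\dot\Psi_z\rangle+\delta^2\langle w,\nabla\cdot\dot\Psi\rangle+\int p\,\dot\sigma\,dx.$$
By (2.1), integration by parts reduces the two middle terms to $\int[\dot\Psi\cdot(\Psi_z-\delta^2w\nabla h)]_{z=h}dx$. The condition $\Psi|_{z=h}=0$ implies $\dot\Psi=-\dot h\Psi_z$ and $\nabla h\cdot\Psi_z=-\nabla\cdot\Psi=h\sigma-w$ there. The total is thus $\int(q\dot h+p\dot\sigma)dx$, and we compare powers of $\delta^2$.

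(ii) Let $n=2l+1$. In $K^{(n)}-K_0=\frac12\delta^2\langle w_0,\sum_{j=0}^{2l}(-\delta^2L)^jw_0\rangle$, use the identity
$$\sum_{j=0}^{2l}(-y)^j={1\over2}\Big\{1+y^{2l}+\sum_{j=0}^{l-1}y^{2j}(1-y)^2\Big\}$$
with $y=\delta^2L$. Since $L$ is symmetric, the result is a sum of squares.

(iii) Iteration of (2.2) gives $w=\sum_{j<n}\delta^{2j}w_j+(-\delta^2L)^nw$. Hence
$$K-K^{(n)}=\tfrac12(-1)^n\delta^{2n+2}\left\{\langle w,L^nw\rangle+\delta^2\langle w,L^{n+1}w\rangle\right\}.\qquad\square$$

\noindent{\bf Remark 1.} Part (i) recovers the Hamiltonian structure of [8, 9], with momentum density $m=hv=\delta K^{(n)}/\delta u$ and Hamiltonian $H=K^{(n)}+\frac12\int(h-1)^2dx$. For $d=1$, (2.9) gives
$$K_3=\tfrac12\langle w_1,w_1\rangle={1\over1890}\int\left\{2h^7u_{xxx}^2-7h^5(hh_x)_xu_{xx}^2\right\}dx,$$
which is the last term computed in [8]. The linear dispersion relation is $\omega^2=|\xi|^2/{\cal D}_n(\delta|\xi|)$, where
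$${\cal D}_n(\kappa)=1+\sum_{j=1}^n(-1)^{j-1}c_j\kappa^{2j}.\eqno(2.15)$$
The inequality ${\cal D}_n\ge1$ for odd $n$, proved in [9], is the case $h\equiv1$ of (ii).

\bigskip
\leftline{\bf 3. Well-posedness in one dimension}
\medskip
In this section $d=1$, $n$ is odd, $s\ge8n+4$ and $0<\epsilon,\delta\le1$. Constants may depend on $n$ and $s$, but never on $\epsilon$ or $\delta$.

\medskip
\leftline{\it 3.1. The mass coordinate}
\medskip
In Lagrangian variables the model becomes an ordinary differential equation in a Banach space. This approach was applied to the GN equations by Inci [17] and to density-dependent Sobolev metrics by Bauer and Modin [18]. Our main task is to obtain bounds that are uniform in the parameters.

Define $X(t,a)$ by $X_t=u(t,X)$ and $\int_0^{X(0,a)}h(0,x)dx=a$. Then $X_a=\tau$, where $\tau=1/h(t,X)$. We regard all unknowns as functions of $(t,a)$, and write $r=\tau-1$ and $\partial=\partial_a$. Since $\partial_x=\tau^{-1}\partial$, equations (2.6) and (2.7) become
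$$r_t=\partial u,\qquad v_t-\tau^{-3}\partial r=F,\qquad v=u-\partial p,\qquad F=\sigma\,\partial p+\tau^{-1}\partial q.\eqno(3.1)$$
For the model, Lemma 1 shows that
$$v={\cal T}(r)u:=u-\delta^2\partial\left(S(r)\partial u\right),$$
where $S(r)\partial u$ is a linear combination of monomials
$$\tau^{-l}\,\Big\{\prod_\alpha(\delta\partial)^{i_\alpha}r\Big\}\,(\delta\partial)^{i}\partial u,\qquad i+\sum_\alpha i_\alpha\le2n-2.\eqno(3.2)$$
Likewise, $F=F(r,u)$ is $\delta$ times a combination of such monomials, with two velocity factors and at most $2n-1$ operators $\delta\partial$ in all. Denote the product of $L^2(da)$ by $(\cdot,\cdot)$. The operator ${\cal T}={\cal T}(r)$ is symmetric, and Theorem 1 gives
$$({\cal T}u,u)=2K^{(n)}\ge|u|_0^2.\eqno(3.3)$$
By density, this remains true at the finite regularity used below.

Let $|f|_{k,\rho}=|(1-\delta^2\partial^2)^{\rho/2}f|_k$. The Leibniz rule and duality give
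$$|fg|_{0,\rho}\le C\|f\|_{W^{2n,\infty}}|g|_{0,\rho}\quad(|\rho|\le2n),\qquad |\delta\partial g|_{k,\rho}\le|g|_{k,\rho+1}.\eqno(3.4)$$
We estimate all products by the following rule. If one of the above monomials is differentiated at most $s$ times, then at most one factor receives more than $s/2$ of these derivatives. We call it the {\it high factor}; if there is none, any factor in $r$ or $u$ may be so called. The high factor plays the part of $g$ in (3.4). The other factors are bounded in $W^{2n,\infty}$ by the $H^{s-1}$ norms of $r$ and $u$, because $s/2+4n+1\le s-1$.

We shall work with functions $r$ such that
$$\tau\ge1/\Lambda,\qquad |r|_{s-1}+\delta|r|_{s,n-1}\le\Lambda\eqno(3.5)$$
for some $\Lambda\ge1$.

\medskip
\noindent{\bf Lemma 2.} {\it Under (3.5), ${\cal T}$ is an isomorphism from $H^{\rho+n}$ to $H^{\rho-n}$ for $|\rho|\le n$, and from $H^{s+n}$ to $H^{s-n}$. With constants depending only on $\Lambda$,}
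$$|{\cal T}f|_{0,\rho-n}\simeq|f|_{0,\rho+n}\quad(|\rho|\le n),\qquad |{\cal T}f|_{s,-n}\simeq|f|_{s,n}.\eqno(3.6)$$

\noindent{\bf Proof.} The operator ${\cal T}$ is a polynomial of degree $2n$ in $\delta\partial$, with coefficients bounded in $W^{2n,\infty}$. This gives the upper bound in the first relation. By Lemma 1, the leading term is $-c_n\tau^{-4n}(\delta\partial)^{2n}$. As $n$ is odd, integration by parts yields
$$({\cal T}f,f)\ge c\,|(\delta\partial)^nf|_0^2-C|f|_{0,n}|f|_{0,n-1}.$$
Interpolation and (3.3) then give $({\cal T}f,f)\ge c'|f|_{0,n}^2$, and the case $\rho=0$ follows from the Lax-Milgram theorem. Solving ${\cal T}f=g$ for $(\delta\partial)^{2n}f$, we obtain the cases $\rho=1,\dots,n$ in turn. Duality gives the negative values of $\rho$.

For $k\le s$, the product rule gives
$$\delta\left|[\partial^k,S(r)]\partial f\right|_{0,1-n}\lesssim\delta|r|_{s,n-1}|f|_{s-1}+|f|_{s-1,n}\lesssim|f|_{s-1,n}.$$
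Hence $|{\cal T}f|_{s,-n}\lesssim|f|_{s,n}\lesssim|{\cal T}f|_{s,-n}+|f|_{s-1,n}$. The last term is removed by interpolation between $|f|_{s,n}$ and $|f|_{0,n}$. Surjectivity onto $H^{s-n}$ follows by continuity along ${\cal T}(\theta r)$, $0\le\theta\le1$, since ${\cal T}(0)$ is the Fourier multiplier ${\cal D}_n(\delta\xi)\ge1$. $\square$

\bigskip
\leftline{\it 3.2. The energy estimate}
\medskip
For $U=(r,u)$ we use the norm
$$\|U\|=|r|_s+\epsilon\delta|r|_{s,n-1}+|u|_{s,n}.$$
The middle term is not controlled by the physical energy, and has to be estimated from $r_t=\partial u$. The weight $\epsilon$ allows us to do this over times of order $1/\epsilon$.

We compare a solution $U\in C^1([0,t_1];H^{s+n-1}\times H^{s+n})$ of the model with a pair $\tilde U=(\tilde r,\tilde u)$ that satisfies
$$\tilde r_t=\partial\tilde u,\qquad \tilde v_t-\tilde\tau^{-3}\partial\tilde r=F(\tilde U)+e_2,\qquad \tilde v={\cal T}(\tilde r)\tilde u+e_1.\eqno(3.7)$$

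\noindent{\bf Lemma 3.} {\it Suppose that, on $[0,t_1]$, both $r$ and $\tilde r$ satisfy (3.5) and
$$\|U\|+|\tilde r|_{s+n}+|\tilde u|_{s+n}\le B\epsilon,\qquad |e_1|_{s+1}+|e_2|_s\le\mu.$$
Then there are $C_1,C_2$, depending only on $\Lambda$ and $B$, such that
$$\|(U-\tilde U)(t)\|\le C_1e^{C_2\epsilon t}\left\{\|(U-\tilde U)(0)\|+\mu(1+t)\right\}.\eqno(3.8)$$
If $\tilde U=0$ and $\mu=0$, then $C_1$ depends only on $\Lambda$.}

\medskip
\noindent{\bf Proof.} Put $R=r-\tilde r$, $W=u-\tilde u$, $V=v-\tilde v$ and ${\cal N}=\|U-\tilde U\|$. Then
$$R_t=\partial W,\qquad V_t-\tau^{-3}\partial R=g,\qquad V={\cal T}W-\delta^2\partial G-e_1,\eqno(3.9)$$
where ${\cal T}={\cal T}(r)$ and
$$G=(S(r)-S(\tilde r))\partial\tilde u,\qquad g=(\tau^{-3}-\tilde\tau^{-3})\partial\tilde r+F(U)-F(\tilde U)-e_2.$$
For $0\le k\le s$, let $G_k=[\partial^k,S(r)]\partial W+\partial^kG$. We claim that
$$\delta|G|_{s,1-n}\lesssim|R|_s+\epsilon\delta|R|_{s,n-1},\eqno(3.10)$$
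$$|G_k|_{0,2-2n}\lesssim\epsilon{\cal N},\qquad |g|_{s,-n}\lesssim\epsilon{\cal N}+\mu.\eqno(3.11)$$

To see this, expand the differences into monomials with exactly one factor in $R$ or $W$. Every monomial of $G$ contains $R$ and $\partial\tilde u$. In (3.10) its high factor is measured by $\delta|\cdot|_{s,n-1}$. This gives $\epsilon\delta|R|_{s,n-1}$ if the high factor is $R$, and at most $C|R|_s$ otherwise.

In the bound for $G_k$ the high factor is measured by $|\cdot|_s$, except that $\partial W$ receives at most $s-1$ derivatives. Besides $R$ or $W$, each monomial contains $\partial\tilde u$ or a derivative of $r$, which supplies the factor $\epsilon$.

In $F(U)-F(\tilde U)$ the high factor is again measured by $\delta|\cdot|_{s,n-1}$. If it is $R$, the two velocity factors give the bound $\epsilon^2\delta|R|_{s,n-1}\le\epsilon{\cal N}$. In every other case we use (3.5) or the inequality $\delta|\partial f|_{s,n-1}\le|f|_{s,n}$. The difference factor then contributes ${\cal N}$, and a remaining velocity factor contributes $\epsilon$. The first term of $g$ is $O(\epsilon|R|_s)$ in $H^s$. This proves the claim.

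Now put $y_k={\cal T}^{-1}\partial^kV$ and $R_k=\partial^kR$, and define
$$E^2=\sum_{k=0}^s\left\{({\cal T}y_k,y_k)+(\tau^{-3}R_k,R_k)\right\}+\epsilon^2\delta^2|R|_{s,n-1}^2.$$
By Lemma 2, $\sum_k({\cal T}y_k,y_k)\simeq\sum_k|y_k|_{0,n}^2\simeq|V|_{s,-n}^2$. Thus (3.6), (3.9) and (3.10) imply
$${\cal N}\lesssim E+\mu,\qquad E\lesssim{\cal N}+\mu.\eqno(3.12)$$
If $\tilde U=0$, then $G=0$ and these constants depend only on $\Lambda$.

Differentiating (3.9) $k$ times, we obtain
$$\partial_tR_k=\partial y_k+f_k,\qquad \partial_t({\cal T}y_k)=\tau^{-3}\partial R_k+g_k,$$
$$f_k=\delta\partial\,{\cal T}^{-1}\delta\partial\,G_k+\partial{\cal T}^{-1}\partial^ke_1,\qquad g_k=\partial^kg+[\partial^k,\tau^{-3}]\partial R.$$
By (3.6) with $\rho=1-n$, the first term of $f_k$ is bounded in $L^2$ by $C|G_k|_{0,2-2n}$. The second is bounded by $C|e_1|_{s+1}$, because $\partial{\cal T}^{-1}={\cal T}^{-1}\partial-{\cal T}^{-1}[\partial,{\cal T}]{\cal T}^{-1}$. Hence (3.11) gives
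$$|f_k|_0+|g_k|_{0,-n}\lesssim\epsilon{\cal N}+\mu.$$
After one integration by parts, the time derivative of the $k$th term of $E^2$ is
$$-({\cal T}_ty_k,y_k)+((\tau^{-3})_tR_k,R_k)-2((\partial\tau^{-3})R_k,y_k)+2(g_k,y_k)+2(\tau^{-3}R_k,f_k).$$
Since $r_t=\partial u$, the coefficients of ${\cal T}_t$ are $O(\epsilon)$ in $W^{2n,\infty}$. The first three terms are therefore $O(\epsilon E^2)$. Finally, $\epsilon\delta|R_t|_{s,n-1}\le\epsilon|W|_{s,n}\le\epsilon{\cal N}$. Altogether $(E^2)_t\lesssim\epsilon E^2+\mu E$, and (3.8) follows from Gronwall's inequality and (3.12). $\square$

\bigskip
\leftline{\it 3.3. Existence and relation to the water wave problem}
\medskip
We now return to the variable $x$ and state the two main results of this section.

\medskip
\noindent{\bf Theorem 2.} {\it Let $d=1$, $n$ be odd, $s\ge8n+4$ and $M\ge1$. There are $T,C>0$ with the following property. For all $\epsilon,\delta\in(0,1]$ and all data such that
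$$h_0\ge1/M,\qquad |h_0-1|_{s+n-1}+|u_0|_{s+n}\le M\epsilon,$$
the $\delta^{2n}$ model has a unique solution
$$(h-1,u)\in C([-T/\epsilon,T/\epsilon];H^{s+n-1}\times H^{s+n}).$$
It depends continuously on the data in this space, and satisfies $h\ge1/C$ and $|h-1|_s+|u|_s\le C\epsilon$.}

\medskip
\noindent{\bf Proof.} The map $a\mapsto X$ and its inverse are bi-Lipschitz, with derivatives in $1+H^{s+n-1}$. Composition with such maps preserves $H^j$ for $0\le j\le s+n$ and is jointly continuous, by the chain rule and the density of test functions. It is therefore enough to solve (3.1).

Fix $\delta$. By Lemma 2, $u={\cal T}(r)^{-1}v\in H^{s+n}$ is a smooth function of $(r,v)\in H^{s+n-1}\times H^{s-n}$ on the set $\inf\tau>0$. The term $F$ contains at most $2n-1$ derivatives of $r$ and $2n$ derivatives of $u$, so it lies in $H^{s-n}$. Thus (3.1) is an ordinary differential equation for $(r,v)$. Its right-hand side is bounded and Lipschitz on bounded sets on which $\tau$ is bounded away from zero. Picard's theorem gives local existence, uniqueness and continuous dependence. The solution continues as long as (3.5) holds and $\|U\|$ is bounded.

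Choose $M_1$ and $\Lambda$, depending only on $M$, so that $\|U(0)\|\le M_1\epsilon$ and $r(0)$ satisfies (3.5) with $\Lambda/2$. Let $B=4C_1M_1$, where $C_1=C_1(\Lambda)\ge1$ is the constant of Lemma 3 for $\tilde U=0$. As long as $\|U\|\le B\epsilon$, the equation $r_t=\partial u$ gives
$$|r(t)-r(0)|_{s-1}+\delta|r(t)-r(0)|_{s,n-1}\le2B\epsilon t.$$
Take $T$ so small that this preserves (3.5) for $\epsilon t\le T$, and that $e^{C_2T}\le2$. Lemma 3 then improves the bound to $\|U\|\le B\epsilon/2$, so the solution reaches $t=T/\epsilon$. Negative times follow from the symmetry $(t,u)\to(-t,-u)$. $\square$

\medskip
\noindent{\bf Theorem 3.} {\it Let $n,s,M$ be as in Theorem 2. There are $N=N(n,s)$ and $T,C>0$ with the following property. Let $\epsilon,\delta\in(0,1]$, and let $h^E$ and $u^E$ be the depth and the mean velocity of a classical finite-energy solution of (1.1)-(1.3) such that
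$$h^E\ge1/M,\qquad |h^E-1|_N+|u^E|_N\le M\epsilon\qquad(0\le t\le T_0/\epsilon).\eqno(3.13)$$
Then the solution of the $\delta^{2n}$ model with the same initial depth and mean velocity satisfies}
$$|h-h^E|_s+|u-u^E|_s\le C\epsilon\,\delta^{2n+2}(1+t),\qquad 0\le t\le\min(T,T_0)/\epsilon.\eqno(3.14)$$

\noindent{\bf Proof.} Let $k=s+4$ and $l=n+k$. For the exact flow, put $\Phi=\Psi-\sum_{j=1}^l\delta^{2j}\Psi_j$. By (2.1) and (2.8),
$$\Phi_{zz}+\delta^2\Phi_{xx}=-\delta^{2l+2}\partial_xw_l,\qquad \Phi|_{z=0}=\Phi|_{z=h^E}=0.$$
If $N$ is large enough, then $\partial_xw_l$ and $\Psi_1,\dots,\Psi_l$ are $O(\epsilon)$ in $H^k$ of the fluid domain. In the variables $(x/\delta,z)$ this is the Dirichlet problem for the Laplacian in a strip. Its width is bounded above and below, and its boundary is $C^k$ uniformly in $\delta$. Poincar\'e's inequality and the standard $H^k$ elliptic estimate therefore hold with uniform constants. Returning to $x$ costs at most a factor $\delta^{-k}$, so $\|\Phi\|_{H^k}\lesssim\epsilon\delta^{2l+2-k}$. Consequently,
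$$\Big\|\Psi-\sum_{j=1}^n\delta^{2j}\Psi_j\Big\|_{H^k}\lesssim\epsilon\delta^{2n+2}.$$
By (2.4) and the trace theorem, $p-p^{(n)}$ and $q-q^{(n)}$ are $O(\epsilon\delta^{2n+2})$ in $H^{s+2}$.

The exact flow satisfies (3.1) in its own mass coordinate, with flow map $\tilde X$ and the exact $p$ and $q$. Hence it satisfies (3.7) with $\mu\lesssim\epsilon\delta^{2n+2}$. Lemma 3 and the bounds in the proof of Theorem 2 give
$$\|U-\tilde U\|\lesssim\epsilon\delta^{2n+2}(1+t).$$
It remains to compare the two flows at the same point. Since $X-\tilde X=\int_0^tW\,dt'$, we have $|X-\tilde X|_s\lesssim\epsilon t\,\delta^{2n+2}(1+t)$. For $f=h^E$ or $u^E$, the mean value formula and (3.13) give $|f\circ X-f\circ\tilde X|_s\lesssim\epsilon|X-\tilde X|_s$. As $\epsilon t\le T$, composition with $X^{-1}$ yields (3.14). $\square$

\medskip
\noindent{\bf Remark 2.} Solutions satisfying (3.13) are provided by [5] and [7, Chapters 2 and 4]. Given $N$ and $M'$, there are $N',M,T_0,\delta_0>0$ such that all data with $h_0\ge1/M'$ and $|h_0-1|_{N'}+|\partial_x\psi_0|_{N'}\le M'\epsilon$ generate such a solution for $\epsilon\le1$ and $\delta\le\delta_0$. Thus the $\delta^6$ model, for example, describes waves of amplitude of order one with an error $O(\delta^8)$.

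\medskip
\noindent{\bf Remark 3.} By Lemma 2, $H$ is a well-defined functional of $(m,h)$ for odd $n$. By Theorem 1, $\delta H/\delta m=u$ and $\delta H/\delta h=h-1-\frac12u^2-q^{(n)}$. For a solitary wave of speed $c$, equations (2.6) and (2.7) integrate to $u=c(1-1/h)$ and $\delta H/\delta h=cm/h^2$. These equations say that the wave is a critical point of $H-c\int m(1-1/h)dx$. This gives, for all odd $n$, the characterization asked for in Remark 7 of [8].

\bigskip
\leftline{\bf 4. Ill-posedness of the remaining models}
\medskip
In this section $\delta>0$ is arbitrary but fixed. Rescaling $x$ and $t$ by $\delta$, we take $\delta=1$.

\medskip
\leftline{\it 4.1. Models of even order}
\medskip
For even $n$, the polynomial (2.15) has a zero $\kappa>0$, which makes the linearized problem ill-posed [9]. We show that the nonlinear terms do not remove this obstruction. Let $\Sigma_\rho=\{\xi:||\xi|-\kappa|<\rho\}$ for $0<\rho\le\kappa/2$.

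\medskip
\noindent{\bf Theorem 4.} {\it Let $d=1$ or $2$, and let $n$ be even. If the $\delta^{2n}$ model has an $H^{2n+3}$ solution on some interval $[0,T]$, then $\eta_0=h(0)-1$ satisfies
$$\|\hat\eta_0\|_{L^2(\Sigma_\rho)}=O(\rho^{1/4})\qquad(\rho\to0).\eqno(4.1)$$
The functions violating (4.1) are dense in $H^\infty$. For these initial elevations no solution exists, whatever the initial velocity.}

\medskip
\noindent{\bf Proof.} Put $\eta=h-1$ and $D=-i\nabla$. By (2.6), (2.7) and Lemma 1,
$$\nabla\cdot v={\cal D}_n(|D|)\sigma+Q_1,\qquad (\nabla\cdot v)_t+\Delta\eta=Q_2.$$
Here $Q_1$ and $Q_2$ are sums of derivatives of products, each with two factors in $L^2$ and the others bounded. Their Fourier transforms are therefore bounded on $[0,T]\times\Sigma_{\kappa/2}$, and are $O(\rho^{1/2})$ in $L^2(\Sigma_\rho)$.

Since ${\cal D}_n=O(\rho)$ on $\Sigma_\rho$, the first equation shows that the transform of $\nabla\cdot v$ is also $O(\rho^{1/2})$ in $L^2(\Sigma_\rho)$. By the second equation, the same holds for $\int_0^t\hat\eta\,dt'$. As $\eta_t$ is bounded in $L^2$, we obtain
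$$t\,\|\hat\eta_0\|_{L^2(\Sigma_\rho)}\lesssim\rho^{1/2}+t^2.$$
The choice $t=\rho^{1/4}$ gives (4.1).

Finally, let $\hat f=||\xi|-\kappa|^{-3/8}$ on $\Sigma_{\kappa/2}$ and $\hat f=0$ elsewhere. Then $f$ is a real $H^\infty$ function with $\|\hat f\|_{L^2(\Sigma_\rho)}\simeq\rho^{1/8}$. For any $\eta_0$, the function $\eta_0+\theta f$ satisfies (4.1) for at most one value of $\theta$. $\square$

\bigskip
\leftline{\it 4.2. Two-dimensional models of odd order}
\medskip
Let $d=2$, and let $n\ge3$ be odd. We write $\xi\times\zeta=\xi_1\zeta_2-\xi_2\zeta_1$ and $\xi^\perp=(-\xi_2,\xi_1)$. The Cauchy-Schwarz inequality applied to (2.11) gives
$$\gamma_n:=c_{n-2}-{c_{n-1}^2\over c_n}>0.\eqno(4.2)$$
For example, $\gamma_3=1/10$. We shall see that this sign makes the model elliptic in space and time for most directions of the wave vector. Every solution is then almost twice as smooth as assumed in those directions. This route to nonexistence is classical for first-order systems; see M\'etivier [19]. The splitting of frequencies below is an elementary form of Bony's paralinearization [20].

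\medskip
\noindent{\bf Lemma 4.} {\it There is $\nu=\nu(n)$ with the following property. Let $s\ge\nu$, and let $(h,u)$ be an irrotational $H^s$ solution on $(-T,T)$. Suppose that a point $x_*$ and a unit vector $\xi_*$ satisfy
$$(\xi_*\cdot\nabla\sigma)(\xi_*\times\nabla h)\ne0\quad\mbox{at }(t,x)=(0,x_*).\eqno(4.3)$$
Then there are $\alpha_0\in C_c^\infty(\mathbb R^2)$ and $\beta\in C_c^\infty(\mathbb R^2\setminus0)$, equal to $1$ near $x_*$ and $\xi_*$ respectively, such that}
$$\left|\beta(D/k)\{\alpha_0(h(0)-1)\}\right|_0=O(k^{\nu-2s})\qquad(k\to\infty).\eqno(4.4)$$

\noindent{\bf Proof.} We work on a compact time interval $I$ around $0$, and $\|\cdot\|$ now denotes the norm of $L^2(I\times\mathbb R^2)$. The number $\nu$ will be increased finitely many times, always depending only on $n$.

{\it Step 1: linearization.} The vector $Z=(h-1,\sigma,p,u,v)$ belongs to $C(I;H^{s-2n})$ and satisfies the six equations
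$$\begin{aligned}
&h_t+u\cdot\nabla h+h\sigma=0,\\
&v_t+(u\cdot\nabla)v+\textstyle\sum_iv_i\nabla u_i+\nabla\{h-\tfrac12|u|^2-q^{(n)}(h,\sigma)\}=0,\\
&h(v-u)+\nabla p=0,\\
&\nabla\cdot u-\sigma=0,\\
&h^2{\rm curl}\,u-\nabla p\times\nabla h=0,\\
&p^{(n)}(h,\sigma)-p=0.
\end{aligned}\eqno(4.5)$$
The fifth expresses ${\rm curl}\,v=0$. The system has the form ${\sf E}Z_t+{\cal P}(Z)=0$. Here ${\sf E}$ is a constant matrix, and ${\cal P}$ is a polynomial in $Z$ and its space derivatives of order at most $2n-2$, with ${\cal P}(0)=0$.

Write $Z=Z^\flat+Z^\sharp$, where $Z^\flat$ contains the frequencies $|\xi|\le k/(4\deg{\cal P})$. Then $|Z^\sharp|_{2n+2}\lesssim k^{4n+2-s}$. Taylor's formula for ${\cal P}(Z-Z^\sharp)$ gives, in $L^2$,
$${\sf E}Z^\sharp_t+{\cal P}'(Z)Z^\sharp=-\{{\sf E}Z^\flat_t+{\cal P}(Z^\flat)\}+O(k^{\nu-2s}).\eqno(4.6)$$
The term in braces is bounded in $L^2$ and has its spectrum in $|\xi|\le k/4$. The coefficients of ${\cal P}'(Z)$ belong to $C(I;W^{s-4n,\infty})$.

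{\it Step 2: the principal symbol.} Put $\lambda=k^{n-2}\ge k$, and define $Y$ by
$$Z^\sharp=(Y_1,\ k^{-1}Y_2,\ \lambda Y_3,\ \lambda Y_4,\ k\lambda Y_5),$$
where $Y_4$ and $Y_5$ are vectors. Divide the six equations of (4.6) by $\lambda$, $k\lambda^2$, $k\lambda$, $k\lambda$, $k\lambda$ and $k\lambda^2$, respectively. The left-hand side becomes
$${\cal M}Y=\lambda^{-1}{\sf E}(\partial_t+u\cdot\nabla)Y+M(t,x,D/k)Y+k^{-1}M_k(t,x,D/k)Y.$$
Here $M$ and $M_k$ are polynomials in $D/k$, with coefficients bounded in $C(I;W^{s-4n,\infty})$ uniformly in $k$. Omit $M_k$, and replace $\lambda^{-1}(\partial_t+u\cdot\nabla)$ by $i\omega$ and $D/k$ by $\xi$. By (2.12) and (2.13), the six rows are then
$$\begin{aligned}
&i\omega Y_1+\nabla h\cdot Y_4,\\
&i\omega Y_5+i\xi\,b\,|\xi|^{2n-6}h^{2n-3}\left(c_{n-2}bY_1-c_{n-1}h^2|\xi|^2Y_2\right),\\
&hY_5+i\xi Y_3,\\
&i\xi\cdot Y_4,\\
&ih^2\,\xi\times Y_4-i(\xi\times\nabla h)Y_3,\\
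&-|\xi|^{2n-4}h^{2n-1}\left(c_{n-1}bY_1-c_nh^2|\xi|^2Y_2\right).
\end{aligned}\eqno(4.7)$$
Suppose that they all vanish. The last four give
$$Y_5=-{i\xi\over h}Y_3,\qquad Y_4={(\xi\times\nabla h)\,\xi^\perp\over h^2|\xi|^2}Y_3,\qquad Y_2={c_{n-1}b\over c_nh^2|\xi|^2}Y_1.$$
The first two then reduce to $i\omega Y_1+\Gamma_1Y_3=0$ and $i\omega Y_3+\Gamma_2Y_1=0$, where
$$\Gamma_1={(\xi\times\nabla h)^2\over h^2|\xi|^2},\qquad \Gamma_2={\gamma_n\over9}h^{2n}|\xi|^{2n-6}(\xi\cdot\nabla\sigma)^2.\eqno(4.8)$$
By (4.2) and (4.3), $\omega^2+\Gamma_1\Gamma_2>0$ at $(0,x_*,\xi_*)$ for every real $\omega$. Hence the symbol (4.7) is injective there.

It is also bounded below uniformly in $\omega\in\mathbb R$. For bounded $\omega$ this follows from compactness. For large $|\omega|$, the last four rows control $Y_2,Y_3,Y_4$ in terms of $Y_1,Y_5$, and the first two control $|\omega|(|Y_1|+|Y_5|)$. The lower bound persists for $\xi$ near $\xi_*$.

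{\it Step 3: gain of regularity.} Take small neighborhoods $O$ of $(0,x_*)$ and $O'$ of $\xi_*$. By means of a cutoff, modify $u$ and the coefficients of $M$ outside $O$ so that they are uniformly close to their values at $(0,x_*)$. Call the resulting operator $\tilde{\cal M}$. Step 2, Plancherel's theorem in $(t,x)$ and absorption of the small perturbation give, for large $k$,
$$\|f\|\le C\|\tilde{\cal M}f\|.\eqno(4.9)$$
This holds whenever $f$ is supported in the interior of $I$ in time and has spatial spectrum in $kO'$.

Let $\Pi=\beta(D/k)\alpha(t,x)$, with $\alpha\in C_c^\infty(O)$ and $\beta\in C_c^\infty(O')$. Let $\Pi'=\beta'(D/k)\alpha'$ be a second such operator, with $\alpha'=1$ and $\beta'=1$ near the supports of $\alpha$ and $\beta$. We have $\Pi\tilde{\cal M}=\Pi{\cal M}$. Since $\alpha$ is smooth, $\Pi$ maps the braces in (4.6) to $O(k^{-\infty})$. Thus $\|\Pi\tilde{\cal M}Y\|\lesssim k^{\nu-2s}$. We claim that
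$$\|[\tilde{\cal M},\Pi]Y\|\lesssim k^{-1}\|\Pi'Y\|+k^{\nu-2s}.\eqno(4.10)$$
Indeed, split
$$Y=\Pi'Y+(1-\beta'(D/k))Y+\beta'(D/k)(1-\alpha')Y.$$
On the first part the commutator is $O(1/k)$. This is because $\lambda^{-1}\alpha_t$, $[D/k,\alpha]$ and $[c,\beta(D/k)]$ are all $O(1/k)$ on $L^2$ for Lipschitz $c$. The second part contributes only through the frequencies $\gtrsim k$ of $\alpha$, $\alpha_t$ and $\alpha c$, where $c$ is a coefficient of $\tilde{\cal M}$. These are $O(k^{4n-s})$ in $L^\infty$, while $|Y|_{2n}\lesssim k^{4n+3-s}$. The third part contributes $O(k^{-\infty})$, since $\alpha$ and $1-\alpha'$ have separated supports and the kernel of $\beta'(D/k)$ decays rapidly. This proves (4.10).

Applying (4.9) to $f=\Pi Y$, we obtain
$$\|\Pi Y\|+\|\tilde{\cal M}\Pi Y\|\lesssim k^{-1}\|\Pi'Y\|+k^{\nu-2s}.$$
Iterate this inequality along $2s$ nested pairs of cutoffs, the innermost being equal to $1$ near $(0,x_*)$ and $\xi_*$. For that pair, both terms on the left are $O(k^{\nu-2s})$. The first row of $\tilde{\cal M}$ then gives $\|\partial_t\Pi Y_1\|\lesssim\lambda k^{\nu-2s}$. Finally,
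$$|\Pi Y_1(0)|_0^2\le2\|\Pi Y_1\|\,\|\partial_t\Pi Y_1\|,$$
and $\Pi(h-1)^\flat=O(k^{-\infty})$ at $t=0$. After increasing $\nu$, we obtain (4.4) with $\alpha_0=\alpha(0,\cdot)$. $\square$

\medskip
\noindent{\bf Theorem 5.} {\it Let $d=2$, $n\ge3$ be odd and $\delta>0$. There is $N=N(n)$ such that the following holds whenever $N\le s\le s'\le2s-N$. Every irrotational $H^\infty$ state is the limit in $H^{s'}$ of irrotational data for which the $\delta^{2n}$ model has no $H^s$ solution on any interval $(-T,T)$. Moreover, there are irrotational data arbitrarily close to rest in $H^{s'}$ with no $H^s$ solution on any interval $[0,T]$.}

\medskip
\noindent{\bf Proof.} Let $\mathbb P$ be the orthogonal projection onto divergence-free fields. The irrotational states are exactly those of the form
$$u=g+\mathbb P\left\{h^{-1}\nabla p^{(n)}(h,\nabla\cdot g)\right\},\qquad \mathbb Pg=0,\eqno(4.11)$$
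and for them $\sigma=\nabla\cdot g$. Put $j=s'+2n$. The map $(h-1,g)\mapsto u$ is continuous from $H^j$ to $H^{s'}$, so we may perturb $h$ and the gradient field $g$ independently.

After an arbitrarily small smooth perturbation, $\nabla h$ and $\nabla\sigma$ are nonzero at $x_*=0$. We can then choose $\xi_*$ so that (4.3) holds. Now add $\theta f$ to $h$, where $\theta\ne0$ is small and
$$\hat f(\xi)=(1+|\xi|^2)^{-(j+2)/2},$$
and define $u$ by (4.11). The Bessel kernel $f$ belongs to $H^j$, so (4.3) is preserved. It is smooth and rapidly decreasing away from the origin. Hence, for any cutoffs as in Lemma 4, the left-hand side of (4.4) is at least $ck^{-j-1}$ for large $k$, with $c>0$. If $N=\nu+2n+2$, then $j+1<2s-\nu$. An $H^s$ solution on $(-T,T)$ would thus contradict Lemma 4.

If both $(h_0,u_0)$ and $(h_0,-u_0)$ had solutions for positive times, the symmetry $(t,u)\to(-t,-u)$ would join them into a solution on an interval $(-T,T)$. Applying this to the above data near the state of rest proves the last assertion. $\square$

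\medskip
\noindent{\bf Remark 4.} With $\delta$ restored, the principal part (4.7) with frozen coefficients has modes of wave vector $\xi$ that grow at the rate
$${\sqrt{\gamma_n}\over3}\,\delta^nh^{n-1}|\xi|^{n-4}\,|\xi\cdot\nabla\sigma|\,|\xi\times\nabla h|.$$
This rate is of order $|\xi|^{n-2}$. It is quadratic in the amplitude, so the dispersion relation at rest does not show it. It also vanishes when $\xi$ is parallel to $\nabla h$, in agreement with Theorem 2. The cause is that $K^{(n)}-K_0$ depends on $u$ only through $\nabla\cdot u$. In two dimensions, short divergence-free disturbances cost no dispersive energy, yet they move a sloping surface. This produces the coefficient $\Gamma_1$ in (4.8).

\bigskip
\leftline{\bf 5. Conclusion}
\medskip
The dispersive terms in the Hamiltonian of the extended GN equations are, up to alternating signs, the moments of one nonnegative operator. This makes the odd truncations positive. In one dimension, positivity leads to well-posedness on the time scale $1/\epsilon$ and to an approximation of water waves of any prescribed order, with the depth and the mean velocity as the only unknowns. The same moment structure gives the inequality (4.2), which makes every odd model beyond the GN equations ill-posed in two dimensions. The even models are ill-posed in both dimensions.

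Our results concern a flat bottom and the models exactly as they arise from the truncation. Theorem 5 treats data of finite smoothness, and does not exclude solvability for $C^\infty$ or analytic data. Nor does it apply to asymptotically equivalent systems with a different behavior at short waves. The extension of Theorems 2 and 3 to an uneven bottom remains to be studied.

\bigskip
\leftline{\bf References}
\begin{enumerate}[{[1]}]
\item F. Serre, Contribution \`a l'\'etude des \'ecoulements permanents et variables dans les canaux, Houille Blanche 3 (1953) 374-388.
\item C.H. Su, C.S. Gardner, Korteweg-de Vries equation and generalizations. III, J. Math. Phys. 10 (1969) 536-539.
\item A.E. Green, P.M. Naghdi, A derivation of equations for wave propagation in water of variable depth, J. Fluid Mech. 78 (1976) 237-246.
\item Y.A. Li, A shallow-water approximation to the full water wave problem, Comm. Pure Appl. Math. 59 (2006) 1225-1285.
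\item B. Alvarez-Samaniego, D. Lannes, Large time existence for 3D water-waves and asymptotics, Invent. Math. 171 (2008) 485-541.
\item V. Duch\^ene, S. Israwi, Well-posedness of the Green-Naghdi and Boussinesq-Peregrine systems, Ann. Math. Blaise Pascal 25 (2018) 21-74.
\item D. Lannes, The Water Waves Problem: Mathematical Analysis and Asymptotics, American Mathematical Society, 2013.
\item Y. Matsuno, Hamiltonian formulation of the extended Green-Naghdi equations, Physica D 301-302 (2015) 1-7; arXiv:1503.08520.
\item Y. Matsuno, Hamiltonian structure for two-dimensional extended Green-Naghdi equations, Proc. R. Soc. A 472 (2016) 20160127; arXiv:1605.02394.
\item W. Choi, High-order strongly nonlinear long wave approximation and solitary wave solution, J. Fluid Mech. 945 (2022) A15.
\item V. Duch\^ene, Many Models for Water Waves, AMS Open Math Notes; preview at arXiv:2203.11340.
\item B. Khorbatly, I. Zaiter, S. Israwi, Derivation and well-posedness of the extended Green-Naghdi equations for flat bottoms with surface tension, J. Math. Phys. 59 (2018) 071501.
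\item B. Khorbatly, S. Israwi, Full justification for the extended Green-Naghdi system for an uneven bottom with/without surface tension, Publ. RIMS Kyoto Univ. 59 (2023) 587-631.
\item B. Khorbatly, R. Lteif, S. Israwi, S. Gerbi, Mathematical modeling and numerical analysis for the higher order Boussinesq system, ESAIM: M2AN 56 (2022) 593-615.
\item T. Iguchi, A mathematical justification of the Isobe-Kakinuma model for water waves with and without bottom topography, J. Math. Fluid Mech. 20 (2018) 1985-2018.
\item J.W. Kim, K.J. Bai, R.C. Ertekin, W.C. Webster, A derivation of the Green-Naghdi equations for irrotational flows, J. Eng. Math. 40 (2001) 17-42.
\item H. Inci, On a Lagrangian formulation of the 1D Green-Naghdi system, arXiv:2111.06192.
\item M. Bauer, K. Modin, Semi-invariant Riemannian metrics in hydrodynamics, arXiv:1810.03424.
\item G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem, Contemp. Math. 368 (2005) 337-356.
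\item J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981) 209-246.
\end{enumerate}

\end{document}
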